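\documentclass[11pt,leqno]{article}
\usepackage{a4wide}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\cores}{\operatorname{cores}}
\newcommand{\inv}{\operatorname{inv}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\fo}{\mathfrak{o}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\sH}{\mathsf{H}}

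\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{\textbf{Noncommutativity of derived spherical Hecke algebras\\ in natural characteristic}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a split reductive group over a nonarchimedean local field of residue characteristic $p$. We show that its derived spherical Hecke algebra with coefficients in a field of characteristic $p$ is graded commutative only if $G$ is a torus. There is no restriction on $p$ or on the local field. For odd $p$, outside a short list of cases, there is already a class of degree one with nonzero square. For $\PGL_2(\Q_p)$ with $p\geq5$ we also prove that graded commutativity does hold with coefficients in $\Z/p^r$ for every $r\geq2$.
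\end{abstract}

\section{Introduction and background}

\subsection{Notation}

We fix a nonarchimedean local field $F$ with ring of integers $\fo$, prime element $\varpi$, and residue field $\kappa$ of order $q=p^f$. The normalized valuation of $p$ is denoted by $e$, so that $e=\infty$ if $F$ has characteristic $p$. Let $\mathbf G$ be a split connected reductive group over $\fo$. We put $G=\mathbf G(F)$, $K=\mathbf G(\fo)$ and $X=G/K$, with base point $o$. Subscripts denote stabilizers; for example $G_{uv}$ is the subgroup of $G$ fixing $u,v\in X$.

The letter $k$ stands for a field of characteristic $p$ and $R$ for a commutative ring. We write $\Mod_R(G)$ for the category of smooth representations of $G$ on $R$-modules. Cohomology of profinite groups is continuous cohomology. For elements $h,h'$ of degrees $i,j$ in a graded ring we put $[h,h']=hh'-(-1)^{ij}h'h$.

\subsection{The derived spherical Hecke algebra and the commutativity question}

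The derived spherical Hecke algebra is the Yoneda algebra
\[
\cH^*_G(R)=\Ext^*_{\Mod_R(G)}\big(\ind_K^G(R),\ind_K^G(R)\big).
\]
Venkatesh \cite{Ven} introduced it as a source of degree raising operators on the cohomology of arithmetic groups. Its degree zero part is the usual spherical Hecke algebra, which is commutative. A basic question is therefore whether $\cH^*_G(R)$ is graded commutative.

The known answers are positive, and they concern rings in which $p$ is invertible. Venkatesh treats $R=\Z/\ell^r$, with $q\equiv1\bmod\ell^r$ and $\ell$ prime to the order of the Weyl group, by means of a derived Satake isomorphism. Gehrmann \cite{Geh} adapts Gelfand's trick and obtains graded commutativity under much weaker conditions on $R$.

In natural characteristic the algebra $\cH^0_G(k)$ is described by the Satake isomorphism of Herzig \cite{Her}. The study of $\cH^*_G(\Z/p^r)$ was begun by Ronchetti \cite{Ron}. Derived Satake homomorphisms at $p$ are constructed there and in \cite{Hey} and \cite{KP}, and derived Hecke operators at $p$ are applied to ordinary cohomology in \cite{KR}. As far as we know, the commutativity question has remained open in this setting. The explicit computations closest to ours are those of Ollivier and Schneider \cite{OS2} in the pro-$p$ Iwahori $\Ext$-algebra of $\SL_2(\Q_p)$, an algebra which is noncommutative already in degree zero.

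\subsection{A summary of the results}

For split groups and coefficient fields of characteristic $p$ we answer the question completely.

\medskip
\noindent\textbf{Theorem A}. \emph{The algebra $\cH^*_G(k)$ is graded commutative if and only if $\mathbf G$ is a torus.}
\medskip

So if $\mathbf G$ is not a torus, no homomorphism of graded algebras from $\cH_G^*(k)$ to the derived Hecke algebra of a torus is injective. Nor does the differential graded algebra underlying $\cH_G^*(k)$ come from an $E_2$-algebra. In most cases the failure is visible on classes of degree one.

\medskip
\noindent\textbf{Theorem B}. \emph{Suppose that $p$ is odd and that $\mathbf G$ is not a torus. If every root of $\mathbf G$ is divisible by $2$ in the character lattice, suppose also that $e\neq2$ and $(p,e)\neq(3,3),(5,5)$. Then there is an $x\in\cH^1_G(k)$ with $x^2\neq0$.}
\medskip

The hypothesis on the coefficients in Theorem A cannot be weakened to the nilpotence of $p$.

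\medskip
\noindent\textbf{Theorem C}. \emph{Let $G=\PGL_2(\Q_p)$ with $p\geq5$, and let $r\geq1$. Then $\cH^*_G(\Z/p^r)$ is graded commutative if and only if $r\geq2$.}
\medskip

We do not treat nonsplit groups, nor the rings $\Z/p^r$ with $r\geq2$ for other groups.

In Section \ref{sec:levi} we show that graded commutativity passes from $G$ to its Levi subgroups, which reduces Theorems A and B to $\SL_2$, $\GL_2$ and $\PGL_2$. The main computation, Proposition \ref{prop:anticomm}, takes place on the tree. Characters of $\fo^\times$ give classes of degree one. Their anticommutator is a sum over the vertices adjacent to a segment, and it equals twice the cup product of the two off-diagonal matrix entries. This cup product obstructs the extension of a character from a higher unit group to $\fo^\times$, and the obstruction is nonzero because the character would have to kill $p$-th powers. The cases not reached in this way are settled in Section \ref{sec:remaining} by using classes in other degrees. Theorem C is proved in Section \ref{sec:higher} with the help of Poincar\'e duality and the anti-involution of \cite{OS1} and \cite{SS}.

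\section{Passage to a Levi subgroup}\label{sec:levi}

\subsection{The convolution formula}

Frobenius reciprocity and Shapiro's lemma give
\[
\cH^i_G(R)=H^i(K,R[X])=\bigoplus_{v\in K\backslash X}H^i(G_{ov},R).
\]
Thus an element $h\in\cH_G^i(R)$ is a family of classes $h(u,v)\in H^i(G_{uv},R)$, for $u,v\in X$, which is compatible with conjugation by $G$ and is supported on finitely many $G$-orbits. The product is
\begin{equation}\label{f:conv}
(hh')(u,v)=\sum_{y\in G_{uv}\backslash X}\cores^{G_{uyv}}_{G_{uv}}\big(h(u,y)\cup h'(y,v)\big),
\end{equation}
where restriction maps are omitted from the notation. See \cite[\S2 and Appendix A]{Ven} and \cite{Ron}, and compare \cite[Prop.~5.3]{OS1}. No hypothesis on $R$ is involved. A family supported on one orbit $Y\subseteq X\times X$ corresponds to the composite $R[X]\to R[Y]\to R[Y][i]\to R[X][i]$ of pull-back, cup product and push-forward, and \eqref{f:conv} is the Mackey formula for two such composites. A different convention for the Yoneda product leads to the opposite algebra, which makes no difference for our results.

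Let $L\to G_{uv}$ be a continuous homomorphism from a profinite group. We denote pull-back to $L$ by $|_L$. The double coset formula turns \eqref{f:conv} into
\begin{equation}\label{f:convL}
(hh')(u,v)|_L=\sum_{y\in L\backslash X}\cores^{L_y}_L\big(h(u,y)|_{L_y}\cup h'(y,v)|_{L_y}\big).
\end{equation}
If $L$ fixes all the points $y$ that contribute, the right hand side is just a sum of cup products.

Note that $\cH^*_G(k)=\cH_G^*(\F_p)\otimes_{\F_p}k$. Whether $[\cH^i_G(k),\cH^j_G(k)]$ vanishes is therefore independent of $k$. Until the end of Section \ref{sec:remaining} we \textbf{take $k=\kappa$} and drop the coefficients from the notation.

\subsection{Deep relative positions}

Fix a split maximal torus and a Borel subgroup containing it. For a cocharacter $\mu$ of the torus put $\varpi^\mu=\mu(\varpi)$. By the Cartan decomposition any pair $(u,v)\in X^2$ is conjugate to $(o,\varpi^\mu o)$ for a unique dominant $\mu=\inv_G(u,v)$.

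Let $\mathbf P=\mathbf M\mathbf N$ be a standard parabolic subgroup, with opposite $\bar{\mathbf P}=\mathbf M\bar{\mathbf N}$. We regard $X_M=M/\mathbf M(\fo)$ as a subset of $X$. Let $\omega$ be the sum of the roots of $\mathbf N$. The arguments of this section adapt to cohomology the use of strongly positive elements in \cite{BK}.

\begin{definition}
A cocharacter $\mu$ is deep if it is dominant for $\mathbf M$ and if, for each root $\beta$ of $\mathbf N$, the number $\langle\beta,\mu\rangle$ is positive and larger than $\langle\gamma,\mu\rangle$ for all roots $\gamma$ of $\mathbf M$.
\end{definition}

Deep cocharacters are dominant for $\mathbf G$. We fix a central cocharacter $\nu$ of $\mathbf M$ which is positive on the roots of $\mathbf N$. If $\lambda$ is dominant for $\mathbf M$ then $\lambda+n\nu$ is deep for all large $n$.

\begin{lemma}\label{lem:iwahori}
Let $u,v\in X_M$ be such that $\inv_M(u,v)$ is deep. Then $\bar N_u\subseteq\bar N_v$, $N_v\subseteq N_u$, and $G_{uv}=\bar N_u\,M_{uv}\,N_v$.
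\end{lemma}

\begin{proof}
We may assume that $(u,v)=(o,\varpi^\mu o)$. The two inclusions are then clear. Let $g\in G_{uv}$. It is well known that $g$ reduces modulo $\varpi$ into $\bar{\mathbf P}(\kappa)$ and that $\varpi^{-\mu}g\varpi^\mu$ reduces into $\mathbf P(\kappa)$ (cf.\ \cite[\S3]{Her}). So both elements are $\fo$-points of the open cell $\bar{\mathbf N}\times\mathbf M\times\mathbf N$. Since the factorization in the open cell is unique, each of the three factors of $g$ fixes both $u$ and $v$.
\end{proof}

\begin{lemma}\label{lem:triples}
Let $u,y,v\in X$. Suppose that $\mu_1=\inv_G(u,y)$, $\mu_2=\inv_G(y,v)$ and $\mu=\inv_G(u,v)$ are deep and that $\langle\omega,\mu\rangle=\langle\omega,\mu_1+\mu_2\rangle$. Then $(u,y,v)$ is $G$-conjugate to $(o,\varpi^{\mu_1}o,\varpi^{\mu_1}m\varpi^{\mu_2}o)$ for some $m\in\mathbf M(\fo)$.
\end{lemma}

\begin{proof}
We may assume that the triple is $(o,\varpi^{\mu_1}o,\varpi^{\mu_1}g\varpi^{\mu_2}o)$ with $g\in K$. Put $d=\dim\mathbf N$ and consider the adjoint action on the $\fo$-lattice $V=\bigwedge^d\Lie(\mathbf G)$. Let $\Pi$ be the projector of $V/\varpi V$ onto the line $\bigwedge^d\Lie(\bar{\mathbf N})_\kappa$ along the kernel of the map to $\bigwedge^d(\Lie(\mathbf G)/\Lie(\mathbf P))_\kappa$. Its image is stable under $\bar{\mathbf P}(\kappa)$ and its kernel under $\mathbf P(\kappa)$.

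If $\lambda$ is deep, its weights on $\Lie(\bar{\mathbf N})$ are strictly smaller than all its weights on $\Lie(\mathbf P)$. Hence $\varpi^{\langle\omega,\lambda\rangle}\cdot\Ad(\varpi^\lambda)$ preserves $V$ and reduces to $\Pi$. We apply this to $\mu_1$, $\mu_2$ and $\mu$. The relation $\varpi^{\mu_1}g\varpi^{\mu_2}\in K\varpi^\mu K$ then shows that $\Pi\,\bar g\,\Pi\neq0$, where $\bar g$ is the reduction of $g$.

By the Bruhat decomposition $\bar g\in\mathbf P(\kappa)w\bar{\mathbf P}(\kappa)$ for an element $w$ of the Weyl group, and it follows that $\Pi w\Pi\neq0$. So $w$ permutes the roots of $\bar{\mathbf N}$. It therefore fixes $\omega$ and belongs to the Weyl group of $\mathbf M$. We conclude that $g=nm\bar n$ with $n\in\mathbf N(\fo)$, $m\in\mathbf M(\fo)$ and $\bar n\in\bar{\mathbf N}(\fo)$. The element $\bar n$ fixes $\varpi^{\mu_2}o$, and $\varpi^{\mu_1}n\varpi^{-\mu_1}$ fixes $o$ and $\varpi^{\mu_1}o$. Applying the inverse of the latter element to the triple gives the assertion.
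\end{proof}

\begin{proposition}\label{prop:levi}
If $[\cH^i_M,\cH^j_M]\neq0$ then $[\cH^i_G,\cH^j_G]\neq0$.
\end{proposition}

\begin{proof}
Choose $h_1\in\cH^i_M$, $h_2\in\cH^j_M$ and $u,v\in X_M$ with $[h_1,h_2](u,v)\neq0$. We may assume that each $h_s$ is supported on the pairs in one relative position $\lambda_s$. Let $\Sigma$ be the finite set of all $\inv_M(u',v')$ for which some $y\in X_M$ satisfies $\{\inv_M(u',y),\inv_M(y,v')\}=\{\lambda_1,\lambda_2\}$. It contains $\lambda=\inv_M(u,v)$. As $\omega$ extends to a character of $\mathbf M$, we have $\langle\omega,\lambda\rangle=\langle\omega,\lambda_1+\lambda_2\rangle$.

We first extend the classes. By Lemma \ref{lem:iwahori} the stabilizers in $G$ of the pairs $(o,\varpi^{\lambda_s+n\nu}o)$ decrease for large $n$, and their intersection is the semidirect product of $\bar{\mathbf N}(\fo)$ with the stabilizer of $(o,\varpi^{\lambda_s}o)$ in $M$. The class $h_s(o,\varpi^{\lambda_s}o)$ can be inflated to this intersection. By continuity of cohomology (\cite[I.2.2]{Ser}) the inflated class extends to the $n$-th stabilizer for all large $n$.

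Fix $n$ so large that this holds for $s=1,2$ and that $\mu_s=\lambda_s+n\nu$ and all elements of $\Sigma+2n\nu$ are deep. Put $z=\varpi^{n\nu}$, a central element of $M$. We obtain $\tilde h_s\in\cH^*_G$, supported in relative position $\mu_s$, such that
\[
\tilde h_s(u',zv')|_{M_{u'v'}}=h_s(u',v')\qquad\text{whenever }\inv_M(u',v')=\lambda_s .
\]

Next we compare the two sets
\begin{align*}
Y&=\{y\in X:\inv_G(u,y)=\mu_1,\ \inv_G(y,z^2v)=\mu_2\},\\
Y_M&=\{y\in X_M:\inv_M(u,y)=\lambda_1,\ \inv_M(y,v)=\lambda_2\}.
\end{align*}
Clearly $zY_M\subseteq Y$. Let $y\in Y$. By Lemma \ref{lem:triples} the triple $(u,y,z^2v)$ is $G$-conjugate to a triple in $X_M$ whose consecutive relative positions under $M$ are $\mu_1$ and $\mu_2$. The relative position under $M$ of its outer pair lies in $\Sigma+2n\nu$. It is thus dominant for $\mathbf G$ and must equal $\inv_G(u,z^2v)=\lambda+2n\nu$. After a further conjugation by $M$ the outer pair is $(u,z^2v)$. Therefore
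\[
y\in G_{u,z^2v}\cdot zY_M=\bar N_u\,M_{uv}\,N_{z^2v}\cdot zY_M .
\]
By Lemma \ref{lem:iwahori} the two unipotent groups fix $zY_M$ pointwise, and $M_{uv}$ preserves this set. So $Y=zY_M$.

Formula \eqref{f:convL} for $L=M_{uv}$ now reads $(\tilde h_1\tilde h_2)(u,z^2v)|_{M_{uv}}=(h_1h_2)(u,v)$. The same holds with the two indices exchanged. Hence $[\tilde h_1,\tilde h_2]\neq0$.
\end{proof}

The Levi subgroup attached to a simple root $\alpha$ is isomorphic to $\mathbf G_\alpha\times\mathbf T'$, where $\mathbf T'$ is a split torus and $\mathbf G_\alpha$ is one of $\SL_2$, $\GL_2$, $\PGL_2$. This follows from the classification of root data of semisimple rank one. The case $\mathbf G_\alpha=\SL_2$ occurs exactly when $\alpha$ is divisible by $2$ in the character lattice.

\begin{corollary}\label{cor:levi}
If $[\cH^i_{G_\alpha},\cH^j_{G_\alpha}]\neq0$ for some simple root $\alpha$ then $[\cH^i_G,\cH^j_G]\neq0$.
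\end{corollary}

\begin{proof}
Let $M=G_\alpha\times T'$, so that $X_M=X_{G_\alpha}\times X_{T'}$. We inflate an element of $\cH^*_{G_\alpha}$ to those pairs in $X_M$ whose components in $X_{T'}$ agree, and extend by zero. This map is injective, and it is multiplicative by \eqref{f:convL}. Now apply Proposition \ref{prop:levi}.
\end{proof}

\section{Products of classes of degree one}\label{sec:degree-one}

In this section $p$ is odd.

\subsection{Characters attached to segments}

We begin with $G=\PGL_2(F)$. Then $X$ is the vertex set of the tree of homothety classes of lattices in $F^2=F\epsilon_1\oplus F\epsilon_2$. Let $u,v$ be vertices at distance $n\geq1$. Choose representing lattices $\Lambda_v\subseteq\Lambda_u$ with $\Lambda_u/\Lambda_v\cong\fo/\varpi^n$. An element of $G_{uv}$ has a representative $g\in\GL_2(F)$ that preserves both lattices, and $g$ acts on $\Lambda_u/\Lambda_v$ by a scalar $s(g)$. We obtain a homomorphism
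\[
\rho_{uv}:G_{uv}\longrightarrow(\fo/\varpi^n)^\times,\qquad \rho_{uv}(g)=s(g)^2/\det(g).
\]
The scalar by which $g$ acts on $\Lambda_v/\varpi^n\Lambda_u$ is $\det(g)/s(g)$. So for any vertex $w\neq u$ on the segment from $u$ to $v$ we have
\begin{equation}\label{f:rho}
\rho_{vu}=\rho_{uv}^{-1}\qquad\text{and}\qquad\rho_{uv}\equiv\rho_{uw}\bmod\varpi^{d(u,w)} .
\end{equation}

Put $U^n=1+\varpi^n\fo$ and $e^*=pe/(p-1)$. If $e^*$ is an integer then it is divisible by $p$. We call an integer $a\geq1$ \emph{good} if $p\nmid a$ and $a<e^*$.

\begin{lemma}\label{lem:units}
\begin{itemize}
\item[i.] If $a$ is good, there is a homomorphism $\chi_a:(\fo/\varpi^{a+1})^\times\to\kappa$ with $\chi_a(1+\varpi^as)=s\bmod\varpi$ for all $s\in\fo$.
\item[ii.] If $n>e^*$, or if $e=\infty$ and $p\mid n$, there is no homomorphism $\theta:U^1\to\kappa$ with $\theta(1+\varpi^ns)=s\bmod\varpi$ for all $s\in\fo$.
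\end{itemize}
\end{lemma}

\begin{proof}
i. If $s$ has valuation $i\geq1$, the valuation of $(1+s)^p-1$ is $pi$ for $i<e/(p-1)$ and is at least $e^*$ otherwise. It is never equal to $a$. Hence $U^a/U^{a+1}$ injects into the $\F_p$-vector space $U^1/(U^1)^pU^{a+1}$, and we can extend the given character.

ii. In the first case $U^n=(U^{n-e})^p$, and in the second case $U^n=(U^{n/p})^pU^{n+1}$. But $\theta$ would kill both $U^{n+1}$ and all $p$-th powers.
\end{proof}

\begin{definition}
For good $a$ let $x_a\in\cH^1_G$ be the element supported on pairs at distance $a+1$ and given there by $x_a(u,v)=\frac12\chi_a\circ\rho_{uv}$.
\end{definition}

On an element $g\in\SL_2(F)_{uv}$ the character $x_a(u,v)$ takes the value $\chi_a(s(g))$.

\subsection{The anticommutator}

Let $a$ and $b$ be good and put $n=a+b$. We consider the vertices $u=o$ and $v$ given by $\Lambda_u=\fo\epsilon_1+\fo\epsilon_2$ and $\Lambda_v=\fo\varpi^n\epsilon_1+\fo\epsilon_2$. They are fixed by the group
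\[
L=\left\{g=\begin{pmatrix}A&\varpi^nB\\ C&D\end{pmatrix}\in\SL_2(\fo):\ A,D\in U^1,\ B,C\in\fo\right\}.
\]
The reductions $\bar B$ and $\bar C$ modulo $\varpi$ are homomorphisms $L\to\kappa$. So are $\chi_a(A)$ and $\chi_b(A)$, because $n>\max(a,b)$.

\begin{proposition}\label{prop:anticomm}
We have $[x_a,x_b](u,v)|_L=2\,\bar C\cup\bar B$.
\end{proposition}

\begin{proof}
A vertex at distance $a+1$ from $u$ and $b+1$ from $v$ lies off the segment from $u$ to $v$ and is adjacent to its $a$-th vertex. These vertices $y_t$ are indexed by $t\in\kappa^\times$, which we identify with its Teichm\"uller lift. They are represented by
\[
\Lambda_t=\fo\varpi^{a+1}\epsilon_1+\fo\,\epsilon_t',\qquad\text{where }\epsilon'_t=t\varpi^a\epsilon_1+\epsilon_2 .
\]
We have $\Lambda_u\supseteq\Lambda_t\supseteq\varpi\Lambda_v$. The two quotients are cyclic of lengths $a+1$ and $b+1$, with generators $\epsilon_1$ and $\epsilon_t'$. The group $L$ preserves $\Lambda_t$, and for $g\in L$ we compute
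\begin{align*}
g\epsilon_1&=A\epsilon_1+C\epsilon_2\equiv(A-t\varpi^aC)\,\epsilon_1&&\bmod\Lambda_t,\\
g\epsilon'_t&=(t\varpi^aA+\varpi^nB)\epsilon_1+(t\varpi^aC+D)\epsilon_2\equiv(A+t^{-1}\varpi^bB)\,\epsilon'_t&&\bmod\varpi\Lambda_v .
\end{align*}
It follows that
\[
x_a(u,y_t)|_L=\chi_a(A)-t\bar C\qquad\text{and}\qquad x_b(y_t,v)|_L=\chi_b(A)+t^{-1}\bar B .
\]
In $\kappa$ we have $\sum_t1=-1$ and $\sum_tt^{\pm1}=0$. So \eqref{f:convL} gives
\[
(x_ax_b)(u,v)|_L=-\chi_a(A)\cup\chi_b(A)+\bar C\cup\bar B .
\]
The data $u$, $v$, $L$ depend only on $a+b$, so the same formula holds with $a$ and $b$ exchanged. In the sum of the two formulas the first terms cancel.
\end{proof}

Let $n_+(s)$ and $n_-(s)$ be the upper and lower unipotent matrices with off-diagonal entry $s$. For $D=1+\varpi^nB$ one checks that
\begin{equation}\label{f:LU}
n_-(1)\,n_+(\varpi^nB)=n_+(\varpi^nB/D)\,\diag(D^{-1},D)\,n_-(1/D).
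\end{equation}

\begin{lemma}\label{lem:nonzero}
If $n>e^*$, or if $e=\infty$ and $p\mid n$, then $\bar C\cup\bar B\neq0$ in $H^2(L)$.
\end{lemma}

\begin{proof}
Otherwise there is a function $\phi:L\to\kappa$ with
\[
\phi(gg')=\phi(g)+\phi(g')+\bar C(g)\bar B(g').
\]
Conjugation by $\diag(1,-1)$ preserves $L$ and changes the signs of both $\bar B$ and $\bar C$. By averaging we may assume that $\phi$ is invariant under it. The function $\phi$ is a homomorphism on the diagonal subgroup and on each of the two unipotent subgroups of $L$. The conjugation inverts the unipotent elements, so $\phi$ vanishes on them. Applying $\phi$ to \eqref{f:LU} we find that the homomorphism $\theta(D)=\phi(\diag(D^{-1},D))$ on $U^1$ satisfies $\theta(1+\varpi^nB)=\bar B$. This contradicts Lemma \ref{lem:units}.ii.
\end{proof}

\begin{corollary}\label{cor:degree-one}
We have $[\cH^1_G,\cH^1_G]\neq0$ for $G=\PGL_2(F)$ and for $G=\GL_2(F)$. The same is true for $G=\SL_2(F)$ provided that $e\neq2$ and $(p,e)\neq(3,3),(5,5)$.
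\end{corollary}

\begin{proof}
We first choose good $a,b$ such that Lemma \ref{lem:nonzero} applies to $n=a+b$. If $e=\infty$ we take $a=1$ and $b=2p-1$. If $e<\infty$ we let $a=b$ be the largest good integer. Then $2a$ is prime to $p$ and not good, so $2a>e^*$. Together with Proposition \ref{prop:anticomm} this settles $\PGL_2(F)$.

For $\GL_2(F)$ the set $X$ consists of all lattices. We pull $x_a$ back to the pairs $\Lambda\supseteq\Lambda'$ with cyclic quotient of length $a+1$, and likewise $x_b$. At the pair $(\Lambda_u,\varpi\Lambda_v)$ the lattices contributing to $x_ax_b$ are exactly the $\Lambda_t$. So the proof of Proposition \ref{prop:anticomm} applies without change.

For $\SL_2(F)$ the set $X$ consists of the vertices at even distance from $o$. The same computation applies as long as $a$ and $b$ are odd, which is already the case for $e=\infty$. For $e<\infty$ let $a=b$ be the largest odd good integer. We have $2a\neq e^*$. Suppose that $2a<e^*$. One of $a+2$ and $a+4$ is prime to $p$, so $e^*\leq a+4$ and hence $a\in\{1,3\}$. There are three possibilities:
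\begin{itemize}
\item[--] $a=1$ and $p=3$. Then $2<e^*\leq5$, so $e\in\{2,3\}$.
\item[--] $a=1$ and $p\geq5$. Then $2<e^*\leq3$, so $e=2$.
\item[--] $a=3$. Then $6<e^*\leq7$ and $5$ is not good, so $p=e=5$.
\end{itemize}
All of these were excluded. Hence $2a>e^*$.
\end{proof}

\begin{proof}[Proof of Theorem B]
Every root is conjugate under the Weyl group to a simple root. So by the hypotheses there is a simple root $\alpha$ for which Corollary \ref{cor:degree-one} applies to $G_\alpha$. By Corollary \ref{cor:levi} there are $x,x'\in\cH^1_G(k)$ with $xx'+x'x\neq0$. One of $x$, $x'$ and $x+x'$ has nonzero square.
\end{proof}

\section{The remaining cases in rank one}\label{sec:remaining}

Here $\mathbf G$ is one of $\SL_2$, $\GL_2$, $\PGL_2$. Let $t\in G$ be the image of $\diag(\varpi,\varpi^{-1})$, and let $\tau\in\cH^0_G$ be the characteristic function of the orbit of $(o,to)$.

We will use the following observation. If $\theta_1,\ldots,\theta_d$ are linearly independent characters $\fo\to\kappa$, then $\theta_1\cup\cdots\cup\theta_d\neq0$. Indeed, there are $s_1,\ldots,s_d\in\fo$ with $\det(\theta_i(s_j))\neq0$, and this determinant is the pull-back of the cup product along the resulting map $\Z^d\to\fo$.

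\subsection{The primes $2$ and $3$}

\begin{proposition}\label{prop:small}
Suppose that $p=2$, or that $p=3$ and $\mathbf G=\SL_2$. Then $\tau$ does not commute with $\cH^f_G$.
\end{proposition}

\begin{proof}
The group $n_+(\kappa)\cong\kappa$ is a Sylow $p$-subgroup of $\mathbf G(\kappa)$, and it meets its other conjugates trivially. By the stable element theorem, a class of positive degree on it extends to $\mathbf G(\kappa)$ as soon as it is invariant under the diagonal torus.

The $f$ automorphisms of the field $\kappa$ are linearly independent elements of $H^1(n_+(\kappa))$. Multiplication by $c\in\kappa^\times$ on $n_+(\kappa)$ multiplies their cup product by $N_{\kappa/\F_p}(c)$. This norm is $1$ if $p=2$. It is also $1$ if $p=3$ and $c$ is a square, and the torus of $\SL_2$ acts through squares. So the cup product extends to $\mathbf G(\kappa)$. Let $w\in\cH^f_G$ be supported on the diagonal of $X\times X$, with $w(o,o)$ the inflation of this extension to $K$.

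The group $L=n_+(\varpi^2\fo)=t\,n_+(\fo)\,t^{-1}$ fixes $o$ and $to$, and it maps trivially to $\mathbf G(\kappa)$. Thus $(w\tau)(o,to)|_L=w(o,o)|_L=0$. On the other hand $(\tau w)(o,to)|_L=w(to,to)|_L$ is the conjugate of $w(o,o)|_{n_+(\fo)}$, which is nonzero by the observation above.
\end{proof}

\subsection{Classes of degree two over ramified fields}

For the rest of this section $\mathbf G=\SL_2$, $p\geq5$ and $e\geq2$. Conjugation by $\diag(\varpi,1)$ exchanges the two types of vertices, so we may identify $X$ with the set of vertices at \emph{odd} distance from the class of $\fo^2$. Then $\tau$ is the characteristic function of the pairs at distance two. The neighbours of the class of $\fo^2$ correspond to the lines in $\kappa^2$. All of them are fixed by
\[
L=\ker\big(\SL_2(\fo)\to\SL_2(\kappa)\big).
\]
Let $u=\kappa\epsilon_1$ and $v=tu=\kappa\epsilon_2$. The quotient $G_{uv}/L$ is the diagonal torus of $\SL_2(\kappa)$, which has order prime to $p$. So $H^*(G_{uv})$ is the space of torus invariants in $H^*(L)$.

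Let $\fg=\mathfrak{sl}_2(\kappa)$, with standard basis $\sE,\sH,\sF$ and invariant form $\langle Y,Z\rangle=\frac12\tr(YZ)$. Then $\langle\sH,\sH\rangle=1$ and $\langle\sE,\sF\rangle=\frac12$. Since $e\geq2$ we have $\fo/\varpi^2=\kappa[\varpi]/\varpi^2$. For $g\in L$ we may therefore write
\[
(g-1)-\tfrac12(g-1)^2\equiv\varpi(g_1+\varpi g_2)\bmod\varpi^3\qquad\text{with }g_1,g_2\in\fg .
\]
By the Baker--Campbell--Hausdorff formula
\[
(gg')_1=g_1+g_1'\qquad\text{and}\qquad(gg')_2=g_2+g_2'+\tfrac12[g_1,g_1'].
\]

Let $W$ be the space of self-adjoint endomorphisms of $\fg$ of trace zero. As a representation of $\SL_2(\kappa)$ it is $\mathrm{Sym}^4(\kappa^2)$, which is irreducible because $p\geq5$. For $Y\in\fg$ and $S\in W$ we define cochains on $L$ by
\begin{align*}
x_Y(g)&=\langle Y,g_1\rangle,\\
z_S(g,g')&=\langle Sg_1,g_2'\rangle-\langle Sg_1',g_2\rangle+\tfrac16\big\langle S(g_1-g_1'),[g_1,g_1']\big\rangle .
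\end{align*}

\begin{lemma}\label{lem:cocycles}
These cochains are cocycles. The resulting maps $\fg\to H^1(L)$ and $W\to H^2(L)$ are $\SL_2(\kappa)$-equivariant.
\end{lemma}

\begin{proof}
For $x_Y$ the first assertion is clear. On $\fg\oplus\fg\oplus\kappa$ consider the bracket
\[
[(Y_1,Y_2,c),(Z_1,Z_2,c')]=\big(0,\ [Y_1,Z_1],\ \langle SY_1,Z_2\rangle-\langle SZ_1,Y_2\rangle\big).
\]
The form $\langle Y,[Y',Y'']\rangle$ is alternating on the three dimensional space $\fg$. So the cyclic sum of $\langle SY,[Y',Y'']\rangle$ equals $\tr(S)\langle Y,[Y',Y'']\rangle=0$, and this is the Jacobi identity. We obtain a nilpotent Lie algebra of class at most $3<p$. Hence $Y+Z+\frac12[Y,Z]+\frac1{12}[Y-Z,[Y,Z]]$ is a group law on it. This group is a central extension of the group $\fg\oplus\fg$ by $\kappa$, and its defining cocycle pulls back to $\frac12z_S$ on $L$.

An element $\gamma\in\SL_2(\kappa)\subseteq\SL_2(\fo/\varpi^2)$ lifts to $\SL_2(\fo)$, and conjugation by such a lift acts on $(g_1,g_2)$ by $\Ad(\gamma)$ in both coordinates. This gives the equivariance.
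\end{proof}

We identify $Y\otimes Z$ with the endomorphism $\langle Z,-\rangle Y$ of $\fg$ and put
\[
Y\odot Z=Y\otimes Z+Z\otimes Y,\qquad S_Y=Y\otimes Y-\tfrac13\langle Y,Y\rangle\,\mathrm{id}.
\]
The elements $S_Y$, $\sH\odot\sE$ and $\sH\odot\sF$ lie in $W$.

Our classes will be detected on a group of upper triangular matrices. Put $N_1=n_+(\varpi\fo)$ and $\gamma_0=\diag(c,c^{-1})$ with $c=1+\varpi+\frac12\varpi^2$. Let $L'\subseteq L$ be the closed subgroup generated by $N_1$ and $\gamma_0$. For $g\in L'$ we have
\[
g_1=\eta(g)\sH+\beta_1(g)\sE,\qquad g_2=\beta_2(g)\sE
\]
with functions $\eta,\beta_1,\beta_2:L'\to\kappa$. Their values at $\gamma_0$ are $1,0,0$. On $N_1$ the function $\eta$ vanishes and $\beta_1,\beta_2$ are characters. For a linear combination $\ell$ of $\eta$ and $\beta_1$ put
\[
z_\ell(g,g')=\ell(g)\beta_2(g')-\ell(g')\beta_2(g)+\tfrac13\big(\ell(g)-\ell(g')\big)\big(\eta(g)\beta_1(g')-\eta(g')\beta_1(g)\big).
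\]
Then $z_S|_{L'}=z_\ell$ for $\ell(g)=\langle Sg_1,\sE\rangle$. In particular
\begin{equation}\label{f:borel}
x_\sH|_{L'}=\eta,\qquad x_\sF|_{L'}=\tfrac12\beta_1,\qquad z_{S_\sF}|_{L'}=\tfrac14z_{\beta_1},\qquad z_{\sH\odot\sF}|_{L'}=\tfrac12z_\eta .
\end{equation}
Moreover $z_{\beta_1}|_{N_1}=2\beta_1\cup\beta_2$ in $H^2(N_1)$.

\begin{proposition}\label{prop:five}
If $p=5$ and $e\geq2$ then $\tau$ does not commute with $\cH^{2f}_G$.
\end{proposition}

\begin{proof}
Consider the cup product of the $f$ classes $\sigma\circ z_{S_\sF}\in H^2(L)$, where $\sigma$ runs over the automorphisms of $\kappa$. The element $\diag(s,s^{-1})$ multiplies it by $N_{\kappa/\F_5}(s)^{-4}=1$. So it is the restriction of $w(u,v)$ for a unique $w\in\cH^{2f}_G$ supported at distance two. On $N_1$ it is a nonzero multiple of the cup product of the $2f$ linearly independent characters $\sigma\circ\beta_1$, $\sigma\circ\beta_2$, and hence is nonzero. On $N_3=tN_1t^{-1}=n_+(\varpi^3\fo)$ it vanishes.

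The vertices $u$ and $tv$ are at distance four, with midpoint $v$, and $N_3$ fixes all three. We obtain $(w\tau)(u,tv)|_{N_3}=w(u,v)|_{N_3}=0$ and $(\tau w)(u,tv)|_{N_3}=w(tu,tv)|_{N_3}\neq0$.
\end{proof}

\subsection{The case $e=2$}

Write $Y.S=[\ad(Y),S]$. The tensor $\sH\otimes\sH+2\sE\otimes\sF+2\sF\otimes\sE$ is invariant. So by Lemma \ref{lem:cocycles} the linear map
\[
\Theta:W\longrightarrow H^3(L),\qquad\Theta(S)=x_\sH\cup z_{\sH.S}+2\,x_\sE\cup z_{\sF.S}+2\,x_\sF\cup z_{\sE.S}
\]
is $\SL_2(\kappa)$-equivariant. Two of its values are
\begin{equation}\label{f:theta}
\Theta(S_\sH)=4\,x_\sE\cup z_{\sH\odot\sF}-4\,x_\sF\cup z_{\sH\odot\sE},\qquad
\Theta(S_\sF)=-4\,x_\sH\cup z_{S_\sF}+2\,x_\sF\cup z_{\sH\odot\sF}.
\end{equation}

\begin{lemma}\label{lem:theta}
If $e=2$ then $\Theta$ is injective.
\end{lemma}

\begin{proof}
As $W$ is irreducible, it suffices to show that $\Theta(S_\sF)\neq0$. By \eqref{f:borel} and \eqref{f:theta}
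\[
\Theta(S_\sF)|_{L'}=-\eta\cup z_{\beta_1}+\tfrac12\beta_1\cup z_\eta .
\]
Since $e<p-1$, the element $\gamma_0$ has infinite order and $L'=N_1\rtimes\Z_p$. The Hochschild--Serre spectral sequence provides injections
\[
\delta:H^{i-1}(N_1)/(\gamma_0-1)\hookrightarrow H^i(L').
\]
They satisfy $\delta(1)=\eta$ and $\xi\cup\delta(\xi')=\pm\delta(\xi|_{N_1}\cup\xi')$. Therefore $\eta\cup z_{\beta_1}=\pm2\,\delta(\beta_1\cup\beta_2)$.

The cocycle $z_\eta$ vanishes on $N_1\times N_1$. Its class is thus $\pm\delta(\phi)$, where the character $\phi$ measures how $\gamma_0$ moves the splitting over $N_1$ of the associated central extension. Explicitly, for $g\in N_1$,
\[
\phi(g)=z_\eta(\gamma_0,g)-z_\eta(\gamma_0g\gamma_0^{-1},\gamma_0)=2\beta_2(g)+2\beta_1(g).
\]
Here we have used that conjugation by $\gamma_0$ replaces $(\beta_1,\beta_2)$ with $(\beta_1,\beta_2+2\beta_1)$. It follows that $\frac12\beta_1\cup z_\eta=\pm\delta(\beta_1\cup\beta_2)$. Altogether $\Theta(S_\sF)|_{L'}=(\pm2\pm1)\,\delta(\beta_1\cup\beta_2)$. The coefficient is nonzero for every choice of signs, because $p\geq5$.

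It remains to see that $\beta_1\cup\beta_2$ is nonzero in the coinvariants of $H^2(N_1)=\bigwedge^2\Hom(N_1,\kappa)$. Since $e=2$, the group $N_1/pN_1=\varpi\fo/\varpi^3\fo$ is a $\kappa$-vector space of dimension two, on which $\gamma_0$ acts linearly and unipotently. The space $\Hom(N_1,\kappa)$ is the direct sum, over the automorphisms $\sigma$ of $\kappa$, of the $\gamma_0$-stable planes of $\sigma$-semilinear forms. The plane for $\sigma=\mathrm{id}$ has the basis $\beta_1,\beta_2$. Hence $\beta_1\cup\beta_2$ spans a line in $H^2(N_1)$ on which $\gamma_0$ acts trivially and which has a $\gamma_0$-stable complement.
\end{proof}

\begin{proposition}\label{prop:e2}
If $p\geq5$ and $e=2$ then $[\cH^1_G,\cH^2_G]\neq0$.
\end{proposition}

\begin{proof}
For distinct lines $u',v'\subseteq\kappa^2$ let $\sH_{u'v'}\in\fg$ have eigenvalue $1$ on $u'$ and $-1$ on $v'$. The classes $x_\sH$ and $z_{S_\sH}$ are invariant under the torus. They define elements $x\in\cH^1_G$ and $z\in\cH^2_G$ supported at distance two. By Lemma \ref{lem:cocycles}
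\[
x(u',v')|_L=x_Y\quad\text{and}\quad z(u',v')|_L=z_{S_Y}\qquad\text{for }Y=\sH_{u'v'} .
\]
The vertices at distance two from both $u$ and $v$ are the lines $y=\kappa(\epsilon_1+s\epsilon_2)$ with $s\in\kappa^\times$. We have $\sH_{uy}=\sH-2s^{-1}\sE$ and $\sH_{yv}=\sH+2s\sF$, and hence
\[
S_{\sH_{uy}}=S_\sH-2s^{-1}\,\sH\odot\sE+4s^{-2}S_\sE,\qquad S_{\sH_{yv}}=S_\sH+2s\,\sH\odot\sF+4s^2S_\sF .
\]
The sum $\sum_ss^i$ is $-1$ for $i=0$ and vanishes for $0<|i|\leq2$. So \eqref{f:convL} yields
\begin{align*}
(xz)(u,v)|_L&=-x_\sH\cup z_{S_\sH}+4\,x_\sE\cup z_{\sH\odot\sF},\\
(zx)(u,v)|_L&=-x_\sH\cup z_{S_\sH}+4\,x_\sF\cup z_{\sH\odot\sE}.
\end{align*}
By \eqref{f:theta} the difference is $\Theta(S_\sH)$, which is nonzero by Lemma \ref{lem:theta}.
\end{proof}

\begin{proof}[Proof of Theorem A]
We return to a general $\mathbf G$. If it is a torus then $\cH^*_G=\kappa[X]\otimes_\kappa H^*(K)$ by \eqref{f:conv}, and this algebra is graded commutative. Otherwise $\mathbf G$ has a simple root, and by Corollary \ref{cor:levi} we may assume that $\mathbf G$ is $\SL_2$, $\GL_2$ or $\PGL_2$. For $p=2$ we apply Proposition \ref{prop:small}. For odd $p$, Corollary \ref{cor:degree-one} leaves only $\SL_2$ with $e=2$ or with $p=e\in\{3,5\}$. Among these cases, $p=3$ is covered by Proposition \ref{prop:small}, $p=e=5$ by Proposition \ref{prop:five}, and $p\geq5$ with $e=2$ by Proposition \ref{prop:e2}.
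\end{proof}

\section{Coefficients modulo higher powers of $p$}\label{sec:higher}

In this section $G=\PGL_2(\Q_p)$ with $p\geq5$, and the coefficient ring is $R=\Z/p^r$. The group $G$ has no element of order $p$, and its adjoint representation has determinant one. Therefore every compact open subgroup $U\subseteq G$ has $p$-cohomological dimension $3$, we have $H^3(U,R)\cong R$, and the cup product pairings $H^i(U,R)\times H^{3-i}(U,R)\to H^3(U,R)$ are perfect (\cite[V.2.5.8]{Laz}, \cite[\S5]{SW}).

For vertices $u,v$ at distance $n\geq1$ put
\[
\ell_{uv}=p^{-1}\log\rho_{uv}:G_{uv}\longrightarrow\Z/p^{n-1},
\]
where the logarithm is trivial on roots of unity.

\begin{lemma}\label{lem:H1}
For $n\geq1$ the elements of $H^1(G_{uv},R)$ are the characters $c\,\ell_{uv}$ with $c\in R$ and $p^{n-1}c=0$. For $n=0$ this group vanishes.
\end{lemma}

\begin{proof}
For $n\geq1$ take $u$ and $v$ as in Proposition \ref{prop:anticomm}. The group $G_{uv}$ is generated by its diagonal subgroup and its upper and lower unipotent subgroups. The element $\diag(1,-1)\in G_{uv}$ inverts the unipotent subgroups, so a character with values in $R$ kills them. By \eqref{f:LU} it then kills $\diag(D^{-1},D)$ for all $D\in U^n$. As $p$ is odd, it factors through $\rho_{uv}$. For $n=0$ we restrict to the stabilizer of an edge, which has index $p+1$, and use the case $n=1$.
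\end{proof}

We now use the anti-involution of \cite[Prop.~6.1]{OS1}, which is developed for a general open subgroup in \cite[\S2.2]{SS}. In our notation it is $(\cJ h)(u,v)=h(v,u)$. For $h,h'$ of degrees $i,j$, formula \eqref{f:conv} shows that
\begin{equation}\label{f:anti}
\cJ(hh')=(-1)^{ij}\cJ(h')\cJ(h).
\end{equation}

\begin{lemma}\label{lem:signs}
On $\cH^i_G(R)$, for $i=0,1,2,3$, the map $\cJ$ is multiplication by $1,-1,-1,1$ respectively.
\end{lemma}

\begin{proof}
On pairs with $u=v$ the map $\cJ$ is the identity, and there the cohomology in degrees $1$ and $2$ vanishes by Lemma \ref{lem:H1} and duality. Let $u\neq v$, and choose $g\in G$ exchanging $u$ and $v$. Then $\cJ$ acts on $H^i(G_{uv},R)$ as conjugation by $g$. This is trivial for $i=0$. For $i=1$ it is $-1$ by Lemma \ref{lem:H1} and \eqref{f:rho}. The stabilizer $U$ of the set $\{u,v\}$ is compact open and contains $G_{uv}$ with index two, so $H^3(G_{uv},R)^g=H^3(U,R)\cong R$. Thus $g$ acts trivially in degree $3$. By duality it acts as $-1$ in degree $2$.
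\end{proof}

\begin{lemma}\label{lem:triple}
Suppose that $r\geq2$. Let $u,y,v$ be vertices, and let $\theta_1,\theta_2,\theta_3$ be characters of $G_{uy}$, $G_{yv}$, $G_{vu}$ with values in $R$. Then $\theta_1\cup\theta_2\cup\theta_3=0$ in $H^3(G_{uyv},R)$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:H1} we may assume that the three vertices are distinct. Let $n_1,n_2,n_3$ be the lengths of the three segments, and put $\ell_1=\ell_{uy}$, $\ell_2=\ell_{yv}$, $\ell_3=\ell_{vu}$. We lift the values of the $\ell_i$ arbitrarily to $\Z_p$. Then $\theta_i\equiv c_i\ell_i\bmod p^r$ with $c_i\in\Z_p$ of valuation at least $r+1-n_i$.

Let $a,b,c\geq0$ be the distances from $u,y,v$ to the common vertex of the three segments, and put $s=a+b+c$. Then $n_1+n_2+n_3=2s$. By \eqref{f:rho} we have on $G_{uyv}$
\[
\ell_3+\ell_1\in p^{a-1}\Z_p,\qquad\ell_1+\ell_2\in p^{b-1}\Z_p,\qquad\ell_2+\ell_3\in p^{c-1}\Z_p .
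\]
These three linear forms have determinant $\pm2$. So for any $g_1,g_2,g_3\in G_{uyv}$ the valuation of $\det(\ell_i(g_j))$ is at least $s-3$. The valuation of $c_1c_2c_3$ is at least $\max(0,3r+3-2s)$. Hence the valuation of $\det(c_i\ell_i(g_j))$ is at least $\max(s-3,3r-s)$. This maximum is smaller than $r$ only if $2r<s<r+3$, which is impossible for $r\geq2$. We conclude that
\begin{equation}\label{f:det}
\det(\theta_i(g_j))=0\quad\text{in }R\qquad\text{for all }g_1,g_2,g_3\in G_{uyv}.
\end{equation}

The image of $(\theta_1,\theta_2,\theta_3)$ is a submodule of $R^3$. After applying an element of $\GL_3(R)$ we may assume that it is $p^{d_1}R\oplus p^{d_2}R\oplus p^{d_3}R$. This preserves \eqref{f:det}. It changes the cup product only by a unit, since the cup product of classes of degree one is alternating. Now \eqref{f:det} says that $d_1+d_2+d_3\geq r$. So the cocycle $\theta_1(g_1)\theta_2(g_2)\theta_3(g_3)$ is identically zero.
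\end{proof}

\begin{proof}[Proof of Theorem C]
The case $r=1$ is contained in Theorem A. Let $r\geq2$, and let $h,h'$ have degrees $i,j$. We may assume that $i+j\leq3$. Write $\varepsilon_i$ for the signs in Lemma \ref{lem:signs}. By \eqref{f:anti}
\[
\varepsilon_{i+j}\,hh'=(-1)^{ij}\varepsilon_i\varepsilon_j\,h'h .
\]
Unless $i=j=1$ we have $\varepsilon_{i+j}=\varepsilon_i\varepsilon_j$, and then $[h,h']=0$. Suppose that $i=j=1$, and let $\theta\in H^1(G_{uv},R)$. The projection formula and Lemma \ref{lem:triple} give
\[
(hh')(u,v)\cup\theta=\sum_{y\in G_{uv}\backslash X}\cores^{G_{uyv}}_{G_{uv}}\big(h(u,y)\cup h'(y,v)\cup\theta\big)=0 .
\]
By Poincar\'e duality $(hh')(u,v)=0$. So all products of two classes of degree one vanish.
\end{proof}

\begin{remark}
The sign argument in this proof is Gelfand's trick, as in \cite{Geh}. It is valid for $r=1$ too, and there it shows that classes of degree one commute instead of anticommuting. The inequality $2r<s<r+3$ then has the single solution $s=3$. This value is attained by three neighbours of one vertex, which is the configuration in Proposition \ref{prop:anticomm} for $a=b=1$.
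\end{remark}

\end{document}
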